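\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{\bf Remark}
\newtheorem{example}[theo]{\bf Example}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\bx}{\bar x}
\newcommand{\uA}{\underline A}
\newcommand{\oA}{\overline A}
\newcommand{\up}{\mathrm{up}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\dt}{\,\mathrm dt}

\begin{document}

\title{Junction solutions and the value of regional differential games}
\author{Claude}
\date{Autonomous unpublished manuscript}
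\maketitle

\begin{abstract}
This paper deals with zero-sum differential games whose dynamics and running
costs jump across a hyperplane, or which are played on a multi-dimensional
junction. We prove that such a game has a value under Isaacs' condition and a
``return condition'' on the normal velocities, provided that sliding along a
repulsive interface is forbidden. The value does not depend on the way
trajectories are selected when they are not unique. It is the unique solution
of a Kirchhoff-type problem and, for two half-spaces, it is the vanishing
viscosity limit. The main tool is a comparison principle which requires neither
convexity nor coercivity. For dynamics which are constant in each region, the
return condition is also necessary for the value to exist for all costs.
\end{abstract}

%-------------------------------------
\section{Introduction}
%-------------------------------------

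Control problems whose data change abruptly from one region of the state space
to another are by now well understood. For a single interface, Barles, Briani
and Chasseigne \cite{BBC1,BBC2} showed that Ishii's formulation of the Bellman
equation may have many solutions, and they described the extremal ones as value
functions. Discontinuities of higher codimension go back to Bressan and Hong
\cite{BH}, and networks are treated in \cite{ACCT,IM,IM-md}. The two-domain and
network theories were connected by Barles, Briani, Chasseigne and Imbert
\cite{BBCI}; the book \cite{BC} gives a full account. In all these control
problems there is only one player.

Our purpose is to treat two players. In the simplest situation, a hyperplane
$\H$ splits $\R^N$ into two half-spaces $\Omega_1,\Omega_2$. While it is in
$\Omega_i$, the state solves $\dot X=f_i(X,\alpha_i,\beta_i)$ and produces a
discounted running cost $l_i(X,\alpha_i,\beta_i)$. The player who chooses
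$(\alpha_1,\alpha_2)$ minimizes the total cost, and the one who chooses
$(\beta_1,\beta_2)$ maximizes it. We suppose that Isaacs' condition holds on
each side:
\[
 \max_{\alpha_i}\min_{\beta_i}\{-f_i\cdot p-l_i\}
 =\min_{\beta_i}\max_{\alpha_i}\{-f_i\cdot p-l_i\}=:H_i(x,p).
\]
Does the game have a value, and which problem characterizes it?

Without the interface the answer is classical \cite{EK,KS,ES}. With it, the
question is, to our knowledge, open. The closest results on games concern a
reflecting boundary \cite{Li}, state constraints or metric spaces when each
player steers a separate state \cite{BKS,BCQ,LZ}, and switching with a fixed
hysteresis \cite{BMZ}. On the PDE side, Lions and Souganidis \cite{LS1,LS2}
proved that Kirchhoff's condition gives a well-posed problem for nonconvex
coercive Hamiltonians; see also \cite{BC,Mo,FIM,FM} for further developments.
We do not know of a deterministic game representing their solution on a
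junction with two or more branches.

The first difficulty is to say what the trajectories are. Filippov solutions
are not unique, and if all of them are admitted there is in general no value
(Example~\ref{ex:singular}). We discard only the motions which slide on $\H$
while both fields point away from it; these are the singular dynamics of
\cite{BBC1}. The remaining trajectories are still not unique. But they obey a
deterministic analogue of Tanaka's formula, in which a nonnegative ``local
time'' multiplies the jump of the normal derivative. This formula leads to
Kirchhoff's condition, whoever selects the trajectory. It also makes sense on a
junction with $K$ branches, where the players may in addition control the
routing, and we work in this generality.

The second difficulty is uniqueness. The comparison results of
\cite{LS2,BC,FIM} for nonconvex junction problems assume coercivity, at least
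in the normal direction. For a game, this means that one player dominates the
other in every region. We replace it by the following \emph{return condition}:
for each branch and each player, either the opponent can force the state back
from this branch to the junction, or the player can steer it to this branch
from all the other ones. In the absence of players, this is Filippov's
condition for uniqueness of trajectories \cite[\S10]{Fi}. It may hold with no
restriction at all on the normal velocities in one of the regions.

Our comparison proof is built on the main idea of \cite{BBCI}. One first
freezes the tangential gradient by a doubling of variables. One then fixes a
level $A$ strictly between $-u$ and $-v$, and tests with the piecewise linear
function whose slopes solve $H_i=A$. Without convexity these slopes are not
unique, and we select them between the critical slopes of $u$ and $v$, as in
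the one-dimensional lemma of \cite{LS2}. Without coercivity they may be too
large, or may not exist. The new ingredient is a penalization with a corner in
the normal variable. It leaves only two possibilities: either the slopes are
controlled by the penalization, or they are steep enough for the return
condition to apply.

We obtain the existence of the value and its characterization
(Theorem~\ref{thm:value}). For two half-spaces, we also show that it is the
vanishing viscosity limit, which extends to games the identification of this
limit with the value of the regular control problem \cite{IN,BBCI}. We keep to
a flat junction and to an infinite horizon; intersecting interfaces are not
covered. As in \cite{BBC1}, each player has a separate control for each region.

The plan is the following. Section~\ref{sect:pde} contains the comparison
principle. The game is described in Section~\ref{sect:game}, and
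Section~\ref{sect:value} shows that it has a value. Section~\ref{sect:vv} is
devoted to the vanishing viscosity limit and Section~\ref{sect:sharp} to the
necessity of the assumptions. Two technical lemmas are proved in the appendix.

%-------------------------------------
\section{Junction solutions}\label{sect:pde}
%-------------------------------------

\subsection{Assumptions and definitions}

Let $N,K\ge1$. The junction $J$ consists of $K$ copies $J_1,\dots,J_K$ of
$\R^{N-1}\times[0,\infty)$, glued along $\H=\R^{N-1}\times\{0\}$, and
$\Omega_i:=J_i\setminus\H$. We write $x=(x',x_N)$, so that $x_N\ge0$ is the
distance to $\H$ on every branch. We set
\[
 \delta(x,y):=\begin{cases}|x_N-y_N|&\text{if $x,y$ belong to a common $J_i$},\\
 x_N+y_N&\text{otherwise},\end{cases}
\]
and $d(x,y):=|x'-y'|+\delta(x,y)$. For $N=1$, $J$ is a star-shaped network.
For $K=2$, changing the sign of $x_N$ in $J_2$ identifies $J$ with $\R^N$.

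The class $\T$ of test-functions consists of the $\psi\in C(J)$ whose
restrictions $\psi_i$ to $J_i$ are $C^1$. On $\H$, we denote by $D'\psi$ the
tangential gradient, and we put $\partial_i\psi:=\partial\psi_i/\partial x_N$
and $\partial\psi:=(\partial_1\psi,\dots,\partial_K\psi)$. We consider
\begin{equation}\tag{HJ-J}\label{HJ}
\begin{cases}
 u+H_i(x,Du)=0&\text{in }\Omega_i,\quad 1\le i\le K,\\
 G(x,D'u,\partial u)=0&\text{on }\H.
\end{cases}
\end{equation}
We write $H_i(x,p',r)$ with $r\in\R$, and $G(x,p',r)$ with $r\in\R^K$. The
canonical basis of $\R^K$ is $(e_j)$, and $\one:=(1,\dots,1)$.

\begin{itemize}
\item[{[H0]}] There is $C_0\ge1$ such that each $F\in\{H_1,\dots,H_K,G\}$
satisfies $|F(x,0)|\le C_0$ and
\[
 |F(x,p)-F(y,q)|\le C_0|p-q|+C_0\,d(x,y)(1+|p|).
\]
\item[{[H1]}] $G$ is nonincreasing in each $r_i$, and
$G(x,p',r+t\one)\le G(x,p',r)-t$ for $t\ge0$.
\end{itemize}
The return condition involves the following growth rates, for $x\in\H$:
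\begin{align*}
 m_i(x)&:=\liminf_{t\to+\infty}\frac{H_i(x,0,t)}{t},&
 n_i(x)&:=\liminf_{t\to+\infty}\frac{-H_i(x,0,-t)}{t},\\
 m_i^0(x)&:=\liminf_{t\to+\infty}\frac{G(x,0,-te_i)}{t},&
 n_i^0(x)&:=\liminf_{t\to+\infty}\frac{-G(x,0,te_i)}{t}.
\end{align*}
\begin{itemize}
\item[{[H2]}] At every point of $\H$ and for every $j$, both of the following
hold.
\begin{enumerate}[(a)]
\item Either $n_j>0$, or else $m_j^0>0$ and $m_i>0$ for all $i\ne j$.
\item Either $m_j>0$, or else $n_j^0>0$ and $n_i>0$ for all $i\ne j$.
\end{enumerate}
\end{itemize}

\begin{rem}
For Kirchhoff's condition $G=-\frac1K\sum_ir_i$, all the $m_j^0,n_j^0$ are
positive. Then [H2] says that each point of $\H$ is in one of three situations:
all the $m_i$ are positive; all the $n_i$ are positive; or $m_i$ and $n_i$ are
positive for every $i$ but one. Coercive Hamiltonians with linear growth are a
special case of the first situation. In the third one, nothing is required on
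the exceptional branch.
\end{rem}

The junction condition is understood in the relaxed sense of \cite{IM,LS2}.

\begin{defi}[Junction sub and supersolutions]
A bounded upper semicontinuous (usc) function $u:J\to\R$ is a \emph{junction
subsolution} of \eqref{HJ} if it is a viscosity subsolution in each $\Omega_i$
and if, whenever $\psi\in\T$ and $u-\psi$ has a local maximum at $x\in\H$,
\[
 \min\Big(G(x,D'\psi,\partial\psi),\ \min_i\big[u(x)+H_i(x,D\psi_i)\big]\Big)\le0 .
\]
A bounded lower semicontinuous function $v$ is a \emph{junction supersolution}
if it is a viscosity supersolution in each $\Omega_i$ and if, at local minimum
points $x\in\H$ of $v-\psi$,
\[
 \max\Big(G(x,D'\psi,\partial\psi),\ \max_i\big[v(x)+H_i(x,D\psi_i)\big]\Big)\ge0 .
\]
A \emph{junction solution} is a function with both properties.
\end{defi}

\subsection{Comparison result for junction sub/supersolutions}

We need a version of the lemma on critical slopes of \cite{IM,IM-md,LS2}. Its
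proof is in the appendix.

\begin{lem}[Critical slopes]\label{lem:slopes}
Assume [H0]. Let $u$ be a junction subsolution and $\tx\in\H$. Suppose that
\[
 u(x',0)\le u(\tx)+p'\cdot(x'-\tx')+C|x'-\tx'|^2
 \quad\text{for }|x'-\tx'|\le\varrho .
\]
For $s\ge0$, with $(x',s)$ taken in $J_i$, set
\[
 U_i(s):=\max_{|x'-\tx'|\le\varrho}
 \big\{u(x',s)-u(\tx)-p'\cdot(x'-\tx')-(C+1)|x'-\tx'|^2\big\}.
\]
Let $\underline p_i\le\overline p_i$ be the lower and upper limits of
$U_i(s)/s$ as $s\downarrow0$, possibly infinite. Then
\begin{enumerate}[\rm(i)]
\item $u(\tx)+H_i(\tx,p',r)\le0$ for every real number
$r\in[\underline p_i,\overline p_i]$;
\item if $r_i>\overline p_i$ and $u(\tx)+H_i(\tx,p',r_i)>0$ for all $i$, then
$G(\tx,p',r)\le0$.
\end{enumerate}
\end{lem}

There is a symmetric statement for a supersolution $v$ which is touched from
below on $\H$ at $\ty$ by $v(\ty)+q'\cdot(y'-\ty')-C|y'-\ty'|^2$. One sets
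\[
 V_i(s):=\min_{|y'-\ty'|\le\varrho}
 \big\{v(y',s)-v(\ty)-q'\cdot(y'-\ty')+(C+1)|y'-\ty'|^2\big\}
\]
and denotes by $\underline q_i\le\overline q_i$ the lower and upper limits of
$V_i(s)/s$. Then $v(\ty)+H_i(\ty,q',r)\ge0$ for real
$r\in[\underline q_i,\overline q_i]$. Moreover $G(\ty,q',r)\ge0$ as soon as
$r_i<\underline q_i$ and $v(\ty)+H_i(\ty,q',r_i)<0$ for all $i$.

\begin{theo}[Comparison principle]\label{thm:comp}
Assume [H0]--[H2]. If $u$ is a junction subsolution and $v$ is a junction
supersolution of \eqref{HJ}, then $u\le v$ in $J$.
\end{theo}

\begin{rem}
For coercive Hamiltonians, this type of result is due to Lions and Souganidis
\cite{LS2}; see also \cite{BC}. For $K=1$, [H2] follows from [H1] and the
result belongs to the theory of Neumann problems \cite{Is,Ba}.
\end{rem}

\begin{proof}
We suppose that $2c_0:=\sup(u-v)>0$ and set $\eta:=\min(1,c_0/(4C_0))$.

\smallskip\noindent\emph{Localization.}
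Let $\zeta(x):=(1+|x'|^2+x_N^2)^{1/2}$. Fix $\gamma>0$ so small that
\[
 \theta:=2C_0\gamma<\eta,\qquad \max_J\,(u-v-\gamma\zeta)\ge c_0,
\]
and let $\bx$ be a maximum point. If $\bx\in\Omega_i$, the classical doubling
of variables in $\Omega_i$ gives $u(\bx)-v(\bx)\le C_0\gamma<c_0$, which is
absurd. Hence $\bx\in\H$, and it is the only maximum point of $u-v-\varphi$,
where
\[
 \varphi(x):=\gamma\zeta(x)+|x'-\bx'|^2+x_N^2 .
\]
From now on the growth rates are taken at $\bx$, and
$R:=\|u\|_\infty+\|v\|_\infty+1$.

\smallskip\noindent\emph{Steep slopes.}
There is $M_0\ge1$ such that, for $z$ near $\bx$, $P\ge1$, $|k|\le2P$ and
$r\ge M_0P$,
\begin{equation}\label{steepH}
 H_i(z,k,r)>R\ \text{ if }m_i>0,\qquad H_i(z,k,-r)<-R\ \text{ if }n_i>0 .
\end{equation}
Indeed, by [H0], $H_i(z,k,\pm r)$ differs from $H_i(\bx,0,\pm r)$ by at most
$2C_0P+C_0d(z,\bx)(1+r)$. Next, there is $M\ge M_0+1$ such that, for $z\in\H$
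near $\bx$, $P\ge1$ and $|k|\le2P$,
\begin{equation}\label{steepG}
\begin{aligned}
 G(z,k,r)&>0&&\text{if } m_j^0>0,\ \ r_j\le-(M-1)P,\ \ \max_ir_i\le M_0P,\\
 G(z,k,r)&<0&&\text{if } n_j^0>0,\ \ r_j\ge(M-1)P,\ \ \min_ir_i\ge-M_0P.
\end{aligned}
\end{equation}
For the first line, monotonicity and [H0] give
\[
 G(z,k,r)\ge G\big(\bx,0,-(M-1)Pe_j\big)-C_0(2+KM_0)P-C_0\,d(z,\bx)MP,
\]
which is positive for $M$ large and $z$ near $\bx$. The second line is similar.

\smallskip\noindent\emph{Doubling of variables.}
For $\e>0$, let $(\tx,\ty)$ be a maximum point on $J\times J$ of
\[
 u(x)-v(y)-\varphi(x)-\frac{\rho(x,y)^2}{2\e^2},\qquad
 \rho(x,y):=\big(|x'-y'|^2+\e^4\big)^{1/2}+M\delta(x,y).
\]
Since $\rho(\bx,\bx)=\e^2$, the usual argument shows that $\tx,\ty\to\bx$ and
$\rho(\tx,\ty)^2/\e^2\to0$ as $\e\to0$. We set
\[
 P:=\frac{\rho(\tx,\ty)}{\e^2}\ge1,\qquad \Lambda:=MP,\qquad
 q':=\frac{P\,(\tx'-\ty')}{(|\tx'-\ty'|^2+\e^4)^{1/2}} .
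\]
The term $\rho^2/(2\e^2)$ is a smooth function of $(x'-y',\delta)$, whose
gradient at the maximum point is $(q',\Lambda)$. We define $p'$ and $\sigma$ by
$(p'-q',\sigma)=D\varphi(\tx)$. Then $\sigma\ge0$, and $\sigma=0$ if
$\tx\in\H$. Finally we introduce the levels
\[
 \uA:=-u(\tx),\qquad \oA:=-v(\ty),\qquad A:=\tfrac12(\uA+\oA),
\]
which belong to $(-R,R)$.

We have $d(\tx,\ty)P\to0$ and $\limsup|D\varphi(\tx)|\le\gamma$. We can
therefore fix $\e$ so small that $\oA-\uA\ge c_0$, that $|p'|,|q'|\le2P$, that
\eqref{steepH}--\eqref{steepG} apply at $\tx$ and $\ty$, and that
\begin{equation}\label{close}
\begin{aligned}
 |H_i(\tx,p',r+\sigma)-H_i(\ty,q',r)|&\le\theta
   &&\text{if }\tx,\ty\in J_i,\ |r|\le2\Lambda,\\
 |G(\tx,p',r)-G(\ty,q',r)|&\le\theta
   &&\text{if }\tx,\ty\in\H,\ \max_i|r_i|\le2\Lambda.
\end{aligned}
\end{equation}
Recall that $\theta<\eta\le C_0\eta\le c_0/4$. By Taylor's formula there is
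$C$, depending on $\e$, such that for $(x,y)$ near $(\tx,\ty)$
\begin{equation}\label{taylor}
\begin{aligned}
 &\big[u(x)-u(\tx)-p'\cdot(x'-\tx')\big]-\big[v(y)-v(\ty)-q'\cdot(y'-\ty')\big]\\
 &\qquad\le\sigma(x_N-\tx_N)+\Lambda\big(\delta(x,y)-\delta(\tx,\ty)\big)\\
 &\qquad\quad+C\big(|x'-\tx'|^2+|y'-\ty'|^2+\delta(x,\tx)^2+\delta(y,\ty)^2\big).
\end{aligned}
\end{equation}
In particular Lemma~\ref{lem:slopes} applies to $u$ when $\tx\in\H$, and to $v$
when $\ty\in\H$. We distinguish three cases, according to the number of points
which lie on $\H$.

\medskip\noindent{\bf CASE A:} $\tx\in\Omega_i$ and $\ty\in\Omega_j$.

If $i\ne j$, then $\delta(x,y)=x_N+y_N$ near $(\tx,\ty)$, and the viscosity
inequalities are
\[
 H_i(\tx,p',\Lambda+\sigma)\le\uA,\qquad H_j(\ty,q',-\Lambda)\ge\oA .
\]
By \eqref{steepH}, $m_i\le0$ and $n_j\le0$. This contradicts [H2](a).

If $i=j$, there is $r\in[-\Lambda,\Lambda]$ such that
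\[
 H_i(\tx,p',r+\sigma)\le\uA,\qquad H_i(\ty,q',r)\ge\oA .
\]
For $\tx_N\ne\ty_N$ this is immediate, with $r=\pm\Lambda$. For $\tx_N=\ty_N$,
we subtract $|x-\tx|^2+|y-\ty|^2$ to make the maximum strict, replace $\delta$
by $(\delta^2+\tau^2)^{1/2}$, write the viscosity inequalities at the new
maximum points, and let $\tau\to0$. Now \eqref{close} gives
$c_0\le\oA-\uA\le\theta$, a contradiction.

\medskip\noindent{\bf CASE B:} exactly one of the two points is on $\H$.

\smallskip\noindent\textbf{Subcase B-(a):} $\tx\in\H$, $\ty\in\Omega_j$.

The supersolution inequality is $H_j(\ty,q',-\Lambda)\ge\oA$, so $n_j\le0$ by
\eqref{steepH}. According to [H2](a), $m_j^0>0$ and $m_i>0$ for $i\ne j$.
Taking $y=\ty$ in \eqref{taylor}, we find $\overline p_j\le-\Lambda$ and
$\overline p_i\le\Lambda$ for $i\ne j$. Lemma~\ref{lem:slopes}(i) and
\eqref{steepH} improve the latter bound to $\overline p_i<M_0P$.

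Suppose that $H_j(\tx,p',-\Lambda)>\uA$. Then Lemma~\ref{lem:slopes}(ii)
applies with $r_i=M_0P$ for $i\ne j$ and $r_j$ slightly larger than $-\Lambda$.
It gives $G(\tx,p',r)\le0$, against \eqref{steepG}. Hence
$H_j(\tx,p',-\Lambda)\le\uA$, and \eqref{close} yields again $c_0\le\theta$.

\smallskip\noindent\textbf{Subcase B-(b):} $\tx\in\Omega_j$, $\ty\in\H$.

Here $H_j(\tx,p',\Lambda+\sigma)\le\uA$, so $m_j\le0$. By [H2](b), $n_j^0>0$
and $n_i>0$ for $i\ne j$. Taking $x=\tx$ in \eqref{taylor}, we obtain as above
$\underline q_j\ge\Lambda$ and $\underline q_i>-M_0P$ for $i\ne j$. Testing $v$
with $r_i=-M_0P$ and $r_j$ slightly smaller than $\Lambda$, we deduce from
\eqref{steepG} that $H_j(\ty,q',\Lambda)\ge\oA$. The contradiction is the same.

\medskip\noindent{\bf CASE C:} $\tx,\ty\in\H$.

Let $g_i(r):=H_i(\tx,p',r)$. We use \eqref{taylor} successively with $y=\ty$,
with $x=\tx$, and with $x,y\in J_i$, $x_N=y_N$. This gives
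\[
 \overline p_i\le\Lambda,\qquad \underline q_i\ge-\Lambda,\qquad
 \overline p_i\le\overline q_i .
\]
We claim that $\overline p_i<\underline q_i$. Otherwise $r=\overline p_i$
belongs to $[-\Lambda,\Lambda]$ and to $[\underline q_i,\overline q_i]$. Then
Lemma~\ref{lem:slopes}(i), applied to $u$ and to $v$, and \eqref{close} give
$\oA-\theta\le g_i(r)\le\uA$, which is false.

Thus $I_i:=[\overline p_i,\underline q_i]\cap[-\Lambda,\Lambda]$ is a nonempty
compact interval. If its left end is $\overline p_i$, then $g_i\le\uA<A$ there.
If its right end is $\underline q_i$, then $g_i\ge\oA-\theta>A$ there. So each
branch is of one of three types, and we choose a slope $\lambda_i\in I_i$
accordingly.
\begin{itemize}
\item Type $0$: $g_i$ takes the value $A$ on $I_i$. We choose $\lambda_i$ with
$g_i(\lambda_i)=A$.
\item Type $+$: $g_i>A$ on $I_i$. The left end is then $-\Lambda$, and
$\lambda_i:=-\Lambda$.
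\item Type $-$: $g_i<A$ on $I_i$. The right end is then $\Lambda$, and
$\lambda_i:=\Lambda$.
\end{itemize}
If $g_i(\lambda_i)\ge A$, then $g_i\ge A-C_0\eta>\uA$ on
$[\lambda_i-\eta,\lambda_i]$, and therefore $\overline p_i<\lambda_i-\eta$. If
$g_i(\lambda_i)\le A$, then $H_i(\ty,q',\cdot)\le A+C_0\eta+\theta<\oA$ on
$[\lambda_i,\lambda_i+\eta]$, and therefore $\underline q_i>\lambda_i+\eta$.
Lemma~\ref{lem:slopes}(ii) now shows that
\begin{align}
 G(\tx,p',\lambda-\eta\one)&\le0\quad\text{if no branch is of type }-,\label{Gsub}\\
 G(\ty,q',\lambda+\eta\one)&\ge0\quad\text{if no branch is of type }+.\label{Gsuper}
\end{align}

\smallskip\noindent\textbf{Subcase C-(a):} all the branches are of type $0$.

Both \eqref{Gsub} and \eqref{Gsuper} hold. With \eqref{close} and [H1], we get
\[
 0\le G(\ty,q',\lambda+\eta\one)
 \le G(\tx,p',\lambda-\eta\one)-2\eta+\theta\le\theta-2\eta<0 .
\]

\smallskip\noindent\textbf{Subcase C-(b):} some branch $j$ is of type $+$.

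Since $g_j(-\Lambda)>A$, \eqref{steepH} gives $n_j\le0$. By [H2](a), $m_j^0>0$
and $m_i>0$ for $i\ne j$. For such $i$ we have $g_i>R$ on $[M_0P,\infty)$, so
the branch is not of type $-$, and $\lambda_i<M_0P$. Hence \eqref{Gsub} holds.
As $\lambda_j=-\Lambda$, it contradicts the first line of \eqref{steepG}.

\smallskip\noindent\textbf{Subcase C-(c):} some branch $j$ is of type $-$.

Now $m_j\le0$, so $n_j^0>0$ and $n_i>0$ for $i\ne j$ by [H2](b). No branch is
of type $+$, and $\lambda_i>-M_0P$ for all $i$. As $\lambda_j=\Lambda$,
\eqref{Gsuper} contradicts the second line of \eqref{steepG}.
\end{proof}

\begin{rem}\label{rem:smooth}
The test-functions used in this proof, and in the proof of
Lemma~\ref{lem:slopes}, are smooth on each branch.
\end{rem}

%-------------------------------------
\section{The regional differential game}\label{sect:game}
%-------------------------------------

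For $0\le i\le K$, the minimizer has a control set $A_i$ and the maximizer has
a control set $B_i$; the index $0$ refers to $\H$. On $J_i$, $i\ge1$, we are
given a dynamic $b_i=(b_i',b_i^N)\in\R^{N-1}\times\R$ and a running cost $l_i$,
which are functions of $(x,\alpha_i,\beta_i)$. On $\H$ we are given routing
weights $w_1,\dots,w_K$, a tangential drift $b_0\in\R^{N-1}$ and a toll $l_0$,
which are functions of $(x,\alpha_0,\beta_0)$.

\begin{itemize}
\item[{[HG]}] The sets $A_i,B_i$ are compact metric spaces. The functions
$b_i,l_i,w_i$ are bounded and continuous, and they are Lipschitz continuous in
$x$ uniformly with respect to the controls. Moreover $w_i\ge0$ and
$\sum_iw_i=1$.
\end{itemize}
We denote by $M_b$ a bound for the $|b_i|$, and we put $\mathbf A:=\prod_iA_i$
and $\mathbf B:=\prod_iB_i$. For a path $X$ in $J$, we set $S_i(t):=X_N(t)$ if
$X(t)\in J_i$ and $S_i(t):=0$ otherwise.

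\begin{defi}[Plays]\label{def:play}
A \emph{play} consists of a Lipschitz path $X$ in $J$, measurable controls
$\alpha(\cdot),\beta(\cdot)$ with values in $\mathbf A,\mathbf B$, and
measurable functions $\mu_1,\dots,\mu_K,\kappa\ge0$ with $\sum_i\mu_i=1$, such
that for almost every $t$
\begin{equation}\label{dyn}
\begin{gathered}
 \dot X'=\sum_{i=1}^K\mu_ib_i'+\kappa b_0,\qquad
 \dot S_i=\mu_ib_i^N+\kappa w_i\quad(1\le i\le K),\\
 \mu_i=1\ \text{ and }\ \kappa=0\quad\text{when }X\in\Omega_i .
\end{gathered}
\end{equation}
The data are evaluated at $(X(t),\alpha(t),\beta(t))$, and terms with a zero
coefficient are omitted. The \emph{cost} of the play is
$\int_0^\infty\ell\,e^{-t}\dt$, where $\ell:=\sum_{i\ge1}\mu_il_i+\kappa l_0$.
\end{defi}

Here $\mu_i$ is the fraction of time attributed to the $i$-th branch, and
$\kappa$ is the rate of a local time on $\H$. Almost everywhere on $\{X\in\H\}$
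we have $\dot S_i=0$ for all $i$, hence $\kappa=-\sum_i\mu_ib_i^N\le M_b$. The
speed and the running cost of all plays are therefore uniformly bounded.

\begin{rem}[The regional case]\label{rem:regional}
Take $K=2$, $w_1=w_2=\frac12$, $b_0=0$ and $l_0=0$. In $\R^N$, the two vector
fields are $f_1=b_1$ and $f_2=(b_2',-b_2^N)$. On $\H$, \eqref{dyn} says that
$\dot X=\mu_1f_1+\mu_2f_2$ is tangent to $\H$ and that $\mu_1f_1^N\le0$. The
plays are thus all the Filippov solutions, except those which slide on $\H$
with $f_1^N>0>f_2^N$ for a positive amount of time. These are the regular
trajectories of \cite{BBC1}, up to the sign of a field which has weight zero.
\end{rem}

\begin{lem}\label{lem:exist}
Assume [HG]. For every $x\in J$ and all measurable controls
$\alpha(\cdot),\beta(\cdot)$, there is a play with these controls and
$X(0)=x$.
\end{lem}

The proof is in the appendix. To write the chain rule along plays, we set
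\[
 h_i(x,p):=-b_i\cdot p-l_i\quad(i\ge1),\qquad
 h_0(x,p',r):=-b_0\cdot p'-\sum_iw_ir_i-l_0,
\]
without displaying the controls. The next identity is a deterministic
counterpart of It\^o's formula on graphs \cite{FS}.

\begin{lem}\label{lem:chain}
For every $\psi\in\T$, every play and every $T>0$,
\begin{multline*}
 \psi(X(0))-\int_0^T\ell\,e^{-t}\dt-e^{-T}\psi(X(T))\\
 =\int_0^T\Big\{\sum_{i=1}^K\mu_i\big[\psi(X)+h_i(X,D\psi_i)\big]
 +\kappa\,h_0(X,D'\psi,\partial\psi)\Big\}e^{-t}\dt .
\end{multline*}
\end{lem}

\begin{proof}
The function $\psi(X(\cdot))$ is Lipschitz continuous on $[0,T]$. It suffices
to check that, almost everywhere,
\[
 \frac{\mathrm d}{\mathrm dt}\psi(X)=\sum_i\mu_i\,b_i\cdot D\psi_i
 +\kappa\Big(b_0\cdot D'\psi+\sum_iw_i\,\partial_i\psi\Big).
\]
This is clear when $X\in\Omega_i$. At almost every time when $X\in\H$, all the
$\dot S_i$ vanish, so the left-hand side is $D'\psi\cdot\dot X'$. By
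\eqref{dyn}, the right-hand side is
$D'\psi\cdot\dot X'+\sum_i\dot S_i\,\partial_i\psi$, which is the same.
\end{proof}

We use sampled feedback strategies, in the spirit of Krasovskii and Subbotin
\cite{KS}. Given a step $\tau>0$ and a map $\mathsf a:J\to\mathbf A$, a play
\emph{follows} $\mathsf a$ if $\alpha(t)=\mathsf a(X(k\tau))$ on
$[k\tau,(k+1)\tau)$ for every integer $k\ge0$. The same definition applies to
maps $\mathsf b:J\to\mathbf B$. The guaranteed results of the two players are
\[
 \mathbf U_\tau^{\up}(x):=\inf_{\mathsf a}\ \sup\int_0^\infty\ell\,e^{-t}\dt,
 \qquad
 \mathbf U_\tau^{\low}(x):=\sup_{\mathsf b}\ \inf\int_0^\infty\ell\,e^{-t}\dt .
\]
The inner supremum runs over all the plays from $x$ which follow $\mathsf a$,
and the inner infimum over all those which follow $\mathsf b$. In both cases
the opponent thus uses an arbitrary measurable control \emph{and} selects the
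trajectory. We say that the game \emph{has a value} if
$\mathbf U_\tau^{\up}$ and $\mathbf U_\tau^{\low}$ have the same limit as
$\tau\to0$.

The upper and lower Hamiltonians are
\begin{align*}
 H_i^{\up}&:=\max_{\alpha_i}\min_{\beta_i}h_i,&
 G^{\up}&:=\max_{\alpha_0}\min_{\beta_0}h_0,\\
 H_i^{\low}&:=\min_{\beta_i}\max_{\alpha_i}h_i,&
 G^{\low}&:=\min_{\beta_0}\max_{\alpha_0}h_0 .
\end{align*}
Under [HG], both families satisfy [H0] and [H1]. \emph{Isaacs' condition} means
that they coincide. In the regional case, it is only a condition in each
half-space. When it holds,
\begin{equation}\label{rates}
\begin{aligned}
 m_i&=\max_{\alpha_i}\min_{\beta_i}(-b_i^N),\qquad&
 m_i^0&=\max_{\alpha_0}\min_{\beta_0}w_i,\\
 n_i&=\max_{\beta_i}\min_{\alpha_i}(-b_i^N),&
 n_i^0&=\max_{\beta_0}\min_{\alpha_0}w_i .
\end{aligned}
\end{equation}
So $m_i$ and $n_i$ are the speeds of return to $\H$ which the minimizer and the
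maximizer can enforce, and $m_i^0,n_i^0$ are the routing weights which they can
enforce. This explains the description of [H2] given in the introduction.

%-------------------------------------
\section{Values of the game are junction solutions}\label{sect:value}
%-------------------------------------

We can now answer the question raised in the introduction.

\begin{theo}\label{thm:value}
Assume [HG].
\begin{enumerate}[\rm(i)]
\item If $(H_i^{\up},G^{\up})$ satisfies [H2], then $\mathbf U_\tau^{\up}$
converges locally uniformly, as $\tau\to0$, to the unique junction solution of
\eqref{HJ} for these Hamiltonians.
\item The same holds with ``{\rm low}'' in place of ``{\rm up}''.
\item If Isaacs' condition and [H2] hold, then the game has a value
$\mathbf U$. It is continuous, and it is the unique junction solution of
\eqref{HJ}.
\end{enumerate}
\end{theo}

\begin{proof}
Part (ii) is part (i) for the game in which the players are exchanged and the
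costs change sign; this transformation exchanges (a) and (b) in [H2]. Part
(iii) follows from (i) and (ii). We prove (i) by the method of Barles and
Souganidis \cite{BS}, and we drop the superscript.

For a bounded function $W$ on $J$, let
\[
 (\mathbb S_\tau W)(x):=\inf_{\alpha\in\mathbf A}\ \sup
 \Big\{\int_0^\tau\ell\,e^{-t}\dt+e^{-\tau}W(X(\tau))\Big\},
\]
where the supremum runs over the plays from $x$ with constant control $\alpha$.
This operator is a contraction for the sup norm. Let $W_\tau$ be its fixed
point, and let $\eta>0$. If $\mathsf a(x)$ is $\eta$-optimal in
$\mathbb S_\tau W_\tau(x)$ for each $x$, then every play from $x$ which follows
$\mathsf a$ costs at most $W_\tau(x)+\eta/(1-e^{-\tau})$. Conversely, given any
$\mathsf a$, a concatenation of $\eta$-optimal replies is a play which costs at
least $W_\tau(x)-\eta/(1-e^{-\tau})$. Hence $\mathbf U_\tau=W_\tau$, that is,
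\begin{equation}\label{dpp}
 \mathbf U_\tau=\mathbb S_\tau\mathbf U_\tau .
\end{equation}
The functions $\mathbf U_\tau$ are uniformly bounded. Let
$\overline u:=\limsup^*\mathbf U_\tau$ and
$\underline u:=\liminf_*\mathbf U_\tau$ be their half-relaxed limits. We check
the viscosity inequalities at a point $x\in\H$. At a point of $\Omega_i$ the
argument is the same, with the index $i$ alone.

\smallskip\noindent\emph{The function $\overline u$ is a subsolution.}
Let $\overline u-\psi$ have a strict local maximum at $x$, with
$\psi(x)=\overline u(x)$. Suppose that $G(x,D'\psi,\partial\psi)$ and all the
numbers $\psi(x)+H_i(x,D\psi_i)$ are positive. We choose each component of
$\alpha\in\mathbf A$ so as to realize the corresponding maximum. Then there is
$c>0$ such that, in a closed ball $\mathcal O$ around $x$ and for all $\beta$,
\[
 \psi+h_i(\cdot,D\psi_i)\ge c\ \text{ on }\mathcal O\cap J_i,\qquad
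 h_0(\cdot,D'\psi,\partial\psi)\ge0\ \text{ on }\mathcal O\cap\H .
\]
Along a sequence $\tau\to0$, there are points $x_\tau\to x$ such that
$\xi_\tau:=(\mathbf U_\tau-\psi)(x_\tau)\to0$ and
$\mathbf U_\tau-\psi\le\xi_\tau+\tau^2$ in $\mathcal O$. For small $\tau$, the
plays from $x_\tau$ stay in $\mathcal O$ up to time $\tau$. Since
$\kappa\ge0$, Lemma~\ref{lem:chain} and \eqref{dpp} give
\[
 \psi(x_\tau)+\xi_\tau\le\psi(x_\tau)-c(1-e^{-\tau})+e^{-\tau}(\xi_\tau+\tau^2).
\]
Thus $(1-e^{-\tau})(c+\xi_\tau)\le\tau^2$, which is impossible for small
$\tau$.

\smallskip\noindent\emph{The function $\underline u$ is a supersolution.}
Let $\underline u-\psi$ have a strict local minimum at $x$, with
$\psi(x)=\underline u(x)$, and suppose that all the above quantities are
negative. By uniform continuity, there are $c>0$ and a ball $\mathcal O$ with
the following property: for every $\alpha\in\mathbf A$ there is
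$\beta\in\mathbf B$ such that
\[
 \psi+h_i(\cdot,D\psi_i)\le-c\ \text{ on }\mathcal O\cap J_i,\qquad
 h_0(\cdot,D'\psi,\partial\psi)\le0\ \text{ on }\mathcal O\cap\H .
\]
We take $x_\tau\to x$ with $\xi_\tau:=(\mathbf U_\tau-\psi)(x_\tau)\to0$ and
$\mathbf U_\tau-\psi\ge\xi_\tau-\tau^2$ in $\mathcal O$. For each $\alpha$,
Lemma~\ref{lem:exist} provides a play from $x_\tau$ with the constant controls
$(\alpha,\beta)$. Using these plays in \eqref{dpp}, we obtain
\[
 \psi(x_\tau)+\xi_\tau\ge\psi(x_\tau)+c(1-e^{-\tau})+e^{-\tau}(\xi_\tau-\tau^2),
\]
which is again impossible.

\smallskip
Theorem~\ref{thm:comp} yields $\overline u\le\underline u$. The two limits are
therefore equal, their common value is the unique junction solution, and the
convergence is locally uniform.
\end{proof}

Other notions of strategy lead to the same value. Fix $x\in J$. A
\emph{selection rule} assigns a play from $x$ to each pair of measurable
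controls, in such a way that two pairs which agree almost everywhere on $[0,t]$
receive the same play on $[0,t]$. Such rules exist by Zorn's lemma: a partial
rule extends to one more pair by following the plays already assigned as long
as possible, and then using Lemma~\ref{lem:exist}. Once a rule is fixed, the
cost is a function of the two controls. The two values of Elliott and Kalton
\cite{EK} are then defined as usual, by means of nonanticipative strategies.

\begin{cor}
Assume [HG], Isaacs' condition and [H2]. For every selection rule, both
Elliott--Kalton values are equal to $\mathbf U(x)$.
\end{cor}

\begin{proof}
Fix $\tau$ and $\mathsf a$. By induction on the intervals $[k\tau,(k+1)\tau)$,
the map $\mathsf a$ defines a nonanticipative strategy of the minimizer, all of
whose plays follow $\mathsf a$. Against a given nonanticipative strategy of the
maximizer, the same induction produces a control of the minimizer whose play
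follows $\mathsf a$. Hence both values are at most $\mathbf U_\tau^{\up}(x)$.
In the same way, both are at least $\mathbf U_\tau^{\low}(x)$. It remains to
let $\tau\to0$.
\end{proof}

%-------------------------------------
\section{Vanishing viscosity approximation}\label{sect:vv}
%-------------------------------------

We turn to the regional case of Remark~\ref{rem:regional}, where
$G=-\frac12(r_1+r_2)$. We identify $J$ with $\R^N$ and we denote by $H(x,p)$
the Hamiltonian which is equal, in Cartesian coordinates, to $H_i$ in
$\Omega_i$.

\begin{theo}\label{thm:vv}
Assume [HG], Isaacs' condition and [H2]. For $\nu>0$, let $u_\nu$ be the
bounded solution in $W^{2,s}_{\rm loc}(\R^N)$, $s>N$, of
\[
 -\nu\Delta u_\nu+u_\nu+H(x,Du_\nu)=0\quad\text{a.e. in }\R^N .
\]
Then $u_\nu$ converges locally uniformly, as $\nu\to0$, to the value
$\mathbf U$ of the game.
\end{theo}

\begin{proof}
The stability argument is the usual one for Kirchhoff's condition
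\cite{IN,LS2}. By the maximum principle, $|u_\nu|\le C_0$. The function
$\overline u:=\limsup^*u_\nu$ is a viscosity subsolution in each $\Omega_i$.
Let $\psi\in\T$ be smooth on each branch, and let $\overline u-\psi$ have a
strict local maximum at $x\in\H$, with $\partial_1\psi(x)+\partial_2\psi(x)<0$.
Along a subsequence, $u_\nu-\psi$ has local maximum points $x_\nu\to x$ with
$u_\nu(x_\nu)\to\overline u(x)$.

Since $u_\nu$ is $C^1$ in $\R^N$, a maximum point on $\H$ would satisfy
\[
 0=\partial_1u_\nu+\partial_2u_\nu\le\partial_1\psi+\partial_2\psi .
\]
So $x_\nu\notin\H$ for small $\nu$, and the viscosity inequalities at $x_\nu$
give $\min_i[\overline u(x)+H_i(x,D\psi_i)]\le0$ in the limit. The
supersolution property of $\underline u:=\liminf_*u_\nu$ is obtained in the
same way. By Theorems~\ref{thm:comp} and~\ref{thm:value} and
Remark~\ref{rem:smooth}, $\overline u\le\mathbf U\le\underline u$.
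\end{proof}

\begin{rem}
When the maximizer has no choice and the minimizer has complete
controllability, $\mathbf U$ is the maximal Ishii solution $\mathbf U^+$ of
\cite{BBC1}, and Theorem~\ref{thm:vv} is the result of \cite{IN,BBCI}.
\end{rem}

%-------------------------------------
\section{On the return condition and singular sliding}\label{sect:sharp}
%-------------------------------------

For dynamics which do not depend on the position, Theorem~\ref{thm:value}(iii)
has a converse.

\begin{pro}
Assume [HG]. Suppose that the $b_i$ and $w_i$ do not depend on $x$, and that
Isaacs' condition holds when the costs vanish. If [H2] fails, there are
constant costs $l_i\in\{0,1\}$, with $l_0=0$, such that
\[
 \mathbf U_\tau^{\low}=0\quad\text{and}\quad\mathbf U_\tau^{\up}=1
 \quad\text{on $\H$, for every }\tau>0 .
\]
\end{pro}

\begin{proof}
Suppose that (a) fails for the index $j$. We take $l_j=0$ and $l_i=1$ for the
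other branches, so that all costs lie in $[0,1]$. We use \eqref{rates}.

Since $n_j\le0$, the minimizer can answer each $\beta_j$ with an $\alpha_j$
such that $b_j^N\ge0$. Against any $\mathsf b$, this produces a play which
stays in $J_j$ with $\mu_j=1$ and $\kappa=0$. Its cost is $0$, so
$\mathbf U_\tau^{\low}=0$ on $\H$.

If $m_i\le0$ for some $i\ne j$, the maximizer can keep the state in $J_i$ in
the same way, with $\mu_i=1$ and $\kappa=0$. Otherwise $m_j^0=0$, and the
maximizer can answer each $\alpha_0$ with a $\beta_0$ such that $w_j=0$. The
remaining weights have sum one, and Lemma~\ref{lem:exist}, applied on each step
to the junction without $\Omega_j$, gives a play with $\mu_j=0$. In both cases
the cost is $1$, so $\mathbf U_\tau^{\up}=1$ on $\H$.

If (b) fails for $j$, we exchange the players and take $l_j=1$ and $l_i=0$ for
the other branches.
\end{proof}

We do not claim that [H2] is necessary at every point when the dynamics depend
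on $x$. The last example, which is modelled on those of \cite{BBC1}, shows that
singular sliding has to be excluded even when [H2] holds.

\begin{example}\label{ex:singular}
Consider the regional case with $N=1$, a maximizer who has no choice of
control, and
\[
 b_i^N=\alpha_i\in[-1,1],\qquad l_i=1-\alpha_i+\min(x_N,1).
\]
Along a play in the sense of Definition~\ref{def:play}, we have
$\ell\ge1-\dot X_N+\min(X_N,1)$; indeed equality holds off $\H$, and
$\ell=1+\kappa$ on $\H$. If $X(0)=0$, then $X_N(t)\le t$, and an integration by
parts shows that the cost is at least
\[
 1-\int_0^\infty(X_N-1)^+e^{-t}\dt\ge1-e^{-1}.
\]
Now admit all Filippov solutions, that is, allow $\kappa<0$. This can only
increase $\mathbf U_\tau^{\up}(0)$, which thus remains at least $1-e^{-1}$. On
the other hand, the choice $\alpha_1=\alpha_2=1$, $\mu_1=\mu_2=\frac12$,
$\kappa=-1$ keeps the state at $0$ with zero cost. Hence
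$\mathbf U_\tau^{\low}(0)=0$, and the enlarged game has no value.
\end{example}

\appendix

%-------------------------------------
\section{Appendix}
%-------------------------------------

\begin{proof}[Proof of Lemma~\ref{lem:slopes}]
The function $U_i$ is usc and $U_i(0)=0$.

(i) Let $r\in[\underline p_i,\overline p_i]$ be real and let $\eta>0$. There
are arbitrarily small $s_0>0$ with $U_i(s_0)<(r+\eta)s_0$. The function
\[
 s\mapsto U_i(s)-(r-\eta)s-2\eta\,s^2/s_0
\]
vanishes at $0$ and is negative at $s_0$. It is positive somewhere in between,
because $U_i(s)>(r-\eta/2)s$ along a sequence $s\downarrow0$. So it has a
positive maximum over $[0,s_0]$ at some $s\in(0,s_0)$. Let $x'$ realize the
maximum in $U_i(s)$.

As $s_0\to0$ we have $U_i(s)\ge(r-\eta)s\to0$. The upper semicontinuity of $u$
and the assumption on $u(\cdot,0)$ then force $x'\to\tx'$ and
$u(x',s)\to u(\tx)$. In particular $|x'-\tx'|<\varrho$ for small $s_0$, and the
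subsolution inequality at $(x',s)\in\Omega_i$ reads
\[
 u(x',s)+H_i\big((x',s),\,p'+2(C+1)(x'-\tx'),\,\hat r\big)\le0
\]
for some $\hat r\in[r-\eta,r+3\eta]$. We let $s_0\to0$, and then $\eta\to0$.

(ii) For small $s$ we have $U_i(s)\le r_is$ for all $i$. Hence $u-\psi$ has a
local maximum at $\tx$, where $\psi\in\T$ is given on $J_i$ by
\[
 \psi_i(x):=p'\cdot(x'-\tx')+(C+1)|x'-\tx'|^2+r_ix_N .
\]
The conclusion is then contained in the definition of a subsolution.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
We use the following viability theorem \cite[Theorem~5.2]{De}. Let
$D\subset\R^n$ be closed, and let $F(t,z)$ be a bounded set-valued map on
$[0,T]\times D$ with nonempty closed convex values, measurable in $t$ and upper
semicontinuous in $z$. If $F(t,z)$ always meets the contingent cone to $D$ at
$z$, then $\dot z\in F(t,z)$ has an absolutely continuous solution in $D$ from
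every initial point.

Through the coordinates $(X',S_1,\dots,S_K)$, we regard $J$ as a closed subset
of $\R^{N-1+K}$. Let $F(t,z)$ be the set of right-hand sides of \eqref{dyn},
with $0\le\kappa\le M_b$. It is a single point if $z\in\Omega_i$. If $z\in\H$,
it is an affine image of a compact convex set, and it contains the limits of
the velocities from all the branches. So $F$ has the required regularity.

It remains to find a contingent velocity at $z\in\H$. If $b_i^N\ge0$ for some
$i$, we take $\mu_i=1$ and $\kappa=0$. Otherwise we take
\[
 \kappa=\Big(\sum_i\frac{w_i}{|b_i^N|}\Big)^{-1}\le M_b,\qquad
 \mu_i=\frac{\kappa\,w_i}{|b_i^N|},
\]
and the velocity is tangent to $\H$. The theorem gives a Lipschitz path on
$[0,T]$, which we extend to $[0,\infty)$ by concatenation. Filippov's selection
lemma then provides measurable functions $\mu_i$ and $\kappa$.
\end{proof}

\end{document}
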